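# The storage capacity of a perceptron with few passes and limited memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perceptron with $d$ weights can store about $2d$ random patterns, but the known ways of finding such weights either revisit the patterns many times or keep about $d^2$ numbers in memory. We determine how many Gaussian patterns can be stored by an arbitrary learning rule that makes $p$ passes over the data. For every memory size between order $d\log d$ and $d^2/\mathrm{polylog}\,d$ bits, the capacity is
$$(1+o(1))\,\frac{d\,\log_{p+1}d}{2\log_p d},$$
where $\log_p$ is the $p$-fold iterated logarithm. In particular, the best one-pass rule improves on the Hebb rule by a factor asymptotic to $\log\log d$, and no fixed number of passes gives a capacity linear in $d$. For every $0<\alpha<2$, we show that $\log^*d+O(1)$ passes are necessary and sufficient to store $\alpha d$ patterns. For exact separation, and up to logarithmic factors in the memory, this answers the question of Dagan, Kur and Shamir on whether their quadratic memory bound for linear separators extends beyond one pass.

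## 1 Introduction

The storage capacity of a perceptron is the number of randomly labelled patterns that a linear threshold function with $d$ weights can classify without error. Cover (1965) showed that it is $(2+o(1))d$, and Gardner (1988) extended the calculation to positive margins. These results say that suitable weights exist. A learning rule has to find them, and a rule that receives the patterns as a stream can use only what it remembers. The Hebb rule reads each pattern once, keeps a single weight vector, and stores about $d/(2\log d)$ patterns (cf. McEliece et al., 1987). Rules known to approach $2d$ present each pattern many times or keep order $d^2$ numbers.

How much of this gap is unavoidable? The comparison between one-shot learning and the Cover–Gardner limit recurs in the theory of neural memory (Alemi et al., 2015; Schönsberg et al., 2021), where particular rules are analyzed. A related question arises in the theory of streaming algorithms. Dagan et al. (2019) constructed data sets on which finding a linear separator in one pass requires $\Omega(d^2)$ bits, and asked whether their results extend beyond a single pass.

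We consider independent Gaussian patterns and all rules that make $p$ passes with $S$ bits of memory. The rules may be randomized, and their computation is unrestricted. Define
$$n_p(d)=\frac{d\,\log_{p+1}d}{2\log_p d}. \tag{1}$$
Our main theorem states that $n_p(d)$ is a sharp threshold, uniformly in $p$, as $\log_pd\to\infty$. Below $(1-\varepsilon)n_p(d)$, an explicit rule with $O(d\log d)$ bits stores all patterns with high probability. Above $(1+\varepsilon)n_p(d)$, every rule with at most $d^2/(\log d)^{50}$ bits succeeds with probability less than $1/d$; see Theorem 7. Hence additional memory does not change the capacity, to first order, until the memory is nearly quadratic. Theorem 8 shows that the number of passes needed at any linear load below $2$ is $\log^*d+O(1)$.

To our knowledge, Cover's $2d$ was the only previous upper bound on the capacity that applied to all such rules, even for $p=1$.

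The paper proceeds as follows. After a review of related work, Section 2 describes the model and Section 3 explains the origin of (1). Section 4 analyzes the interference of later learning with earlier patterns. Section 5 turns this analysis into lower bounds, and Section 6 gives the matching rules. The main theorems are stated in Section 7 and discussed in Section 8. All proofs are in the Appendix.

### 1.1 Related works

#### 1.1.1 Storage capacity and learning rules

Gardner's formula for nonnegative margins was proved by Shcherbina and Tirozzi (2003); see Talagrand (2011, Chapter 8) and Stojnic (2013) for Gaussian patterns. Our first pass is the delta rule of Widrow and Hoff (1960), run with geometrically decreasing targets. Our later passes repair the remaining deficits on fresh groups of coordinates. That device is taken from the multistage algorithm of Kim and Roche (1998) for binary weights.

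Two recent works give exact algorithmic thresholds for perceptrons under other restrictions. Huang et al. (2026) treat algorithms that depend on the data in a Lipschitz way. Jo and Lee (2026) treat binary weights that must be chosen as the *coordinates* arrive. Both describe the margin of a pattern by a controlled diffusion with a quadratic budget, and the accounting in Section 3 has a similar form. Neither restricts memory or the number of passes over the patterns.

#### 1.1.2 Memory lower bounds

The closest work is Dagan et al. (2019). Their bound for separators holds for one pass over a specially constructed data set in a fixed order, with normalized margin of order $d^{-1/2}$. It also covers separators that err on a small constant fraction of the points. Our data have the same order of margin at linear load, but are independent and identically distributed. We require exact separation and allow several passes.

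Following Raz (2016), memory–sample tradeoffs have been proved for Gaussian regression (Sharan et al., 2019; OpenAI, 2026a) and for hidden-direction problems (Pensia et al., 2026). For parity and related problems they are known with several passes (Garg et al., 2019; Lyu et al., 2023). These works concern a hidden parameter observed through samples. Here there is no hidden parameter, and the task is to fit the samples themselves.

Several of our techniques have predecessors.

- Drawing independent copies and orthogonalizing them successively, as in one half of Lemma 2, is used by Sharan et al. (2019) and OpenAI (2026a).
- The other half of Lemma 2 is related to the super-Gaussian marginals of Klartag (2017).
- Lemma 1 is a Euclidean analogue of the density-restoring partition of Göös et al. (2017). Related decompositions appear in Eldan (2020) and OpenAI (2026b).
- Proposition 3 follows the round elimination scheme of Miltersen et al. (1998). Iterated logarithms occur in other round tradeoffs, such as that of Sağlam and Tardos (2013).

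### 1.2 Notations

Logarithms are natural. We write $\ell_j=\log_jd$, where $\log_1=\log$ and $\log_{j+1}=\log\circ\log_j$. Thus $\ell_{j-1}=e^{\ell_j}\ge2\ell_j$. Also, $\log^*d$ is the least $j$ with $\log_jd\le1$.

The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. The maps $z_+=\max(z,0)$ and $z_-=\max(-z,0)$ act coordinatewise on vectors, and a scalar added to a vector is added to each coordinate. The orthogonal projection onto a subspace $V$ is $P_V$. A standard normal variable is denoted by $\zeta$.

| Notation | Meaning | Location |
|---|---|---|
| $n_p(d)$ | capacity with $p$ passes | (1) |
| $\Lambda(\theta)$ | loss | (2) |
| $c,\ r,\ K$ | mean, variance and regularity of a measure | Section 2.2 |
| $L,\ \kappa,\ \rho$ | loss exponent, probability exponent, slack | (**P**) |

## 2 Preliminaries

### 2.1 Setup for streaming rules

Let $x_1,\dots,x_n$ be independent $N(0,I_d)$ vectors, and let $X$ be the matrix with these rows. A unit vector $\theta$ *stores* the patterns if $\langle x_i,\theta\rangle>0$ for all $i$. We also use the loss
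$$\Lambda(\theta)=d^{-1}|(X\theta)_-|^2, \tag{2}$$
which vanishes when $\theta$ stores the patterns.

A *$(T,S)$-rule* reads the first $T$ items of the cyclic stream $x_1,\dots,x_n,x_1,x_2,\dots$. Its state lies in $\{0,1\}^S$. The state after step $s$ is an arbitrary measurable function of $s$, the previous state and the item just read. The output $\theta$ is a unit vector determined by the final state. The rule may consult an independent random tape at no cost. A *$p$-pass rule* has $T=pn$.

This covers Gaussian inputs with independent uniform labels in $\{-1,1\}$. Indeed, the inputs multiplied by their labels are again Gaussian and are independent of the labels, so the labels can be put on the tape.

We will repeatedly *fix* part of the randomness. Suppose that a rule has $\Lambda(\theta)\le\delta$ with probability at least $q$. By Fubini's theorem, we can fix the tape and the values of any subset of the patterns so that this remains true. The result is a deterministic rule with the same memory for the remaining patterns, and its loss on them is no larger. In the lower bounds all rules are therefore deterministic, and $\theta$ takes finitely many values.

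### 2.2 Regularity condition

Let $\nu$ be a finitely supported probability measure on the unit sphere. Its mean is denoted by $c$, and its variance is $r=\int|\theta-c|^2d\nu=1-|c|^2$. We call $\nu$ *$K$-regular* if, for every function $w$ with values in $[0,1]$ and $q=\int w\,d\nu>0$,
$$\Big|\int w(\theta)(\theta-c)\,d\nu(\theta)\Big|\le q\sqrt{\frac{\log(e/q)}{K}}. \tag{3}$$
The right-hand side is increasing and concave in $q\in(0,1]$. Taking $w$ to be the indicator of a half-space gives
$$\nu\{\theta:\langle\theta-c,v\rangle\ge s\}\le e^{1-Ks^2}\qquad(|v|\le1,\ s>0). \tag{4}$$
Moreover, every unit vector $\theta$ satisfies
$$|\theta-c|^2=r-2\langle\theta-c,c\rangle. \tag{5}$$
Hence, when $K$ is large, most of $\nu$ lies at distance about $\sqrt r$ from $c$.

## 3 High-level overview of the capacity theorem

This section is heuristic and is not used in the proofs.

### 3.1 Proof framework and our contributions

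Let $c_t$ and $r_t$ be the conditional mean and variance of the final output, given the history of the memory up to time $t$. A rule with subquadratic memory cannot shield a pattern that it will not read again. The later change $\theta-c_t$ should therefore perturb the margin of that pattern like an $N(0,r_t)$ variable. To keep the loss below $e^{-L}$, the pattern needs a margin of about $\sqrt{2Lr_t}$ when it is last read.

Creating a margin $b$ on a new pattern moves $c_t$ by at least $b/\sqrt d$, which uses up $b^2/d$ of the variance. In a single pass, $r_t$ thus shrinks by a factor $1-2L/d$ with each pattern. It falls from $1$ to $1/L$ after $d\log L/(2L)$ patterns. From then on, cancelling the existing interference costs a constant multiple of $1/d$ per pattern, so the variance runs out after $O(d/L)$ more patterns. Exact storage corresponds to $L=\log d$, and this gives $n_1(d)$.

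Now suppose that there are several passes. The mean square of the margins is at most of order $d/n$. Hence $r_t$ must be roughly $1/L$ or less early in the last pass. At that time $c_t$ already has loss about $1/L$. The last pass can therefore be removed at the price of replacing $L$ by about $\log L$. Iterating gives (1).

The main difficulty is to justify the Gaussian description of $\theta-c_t$ for an arbitrary rule. We need the sharp tail exponent at probabilities close to $1/d$. The estimate must also hold for all of the $\exp(d^2/\mathrm{polylog}\,d)$ possible memory states at once. Lemmas 1 and 2 provide this.

### 3.2 Example: one and two passes

The following values hold up to a factor $1+o(1)$. The middle two are optimal among all rules with at most $d^2/(\log d)^{50}$ bits.

| Rule | Number of patterns stored |
|---|---|
| Hebb rule | $d/(2\log d)$ |
| best rule with one pass | $d\log\log d/(2\log d)$ |
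| best rule with two passes | $d\log\log\log d/(2\log\log d)$ |
| no restriction | $2d$ |

## 4 Regular decomposition and interference

The conditional law of the output need not be regular. However, it becomes regular once we reveal an index that carries about $K$ bits.

**Lemma 1 (Regular decomposition).** *Let $K\ge1$, and let $\nu$ be a finitely supported probability measure on the unit sphere. Its support has a partition $A_1,A_2,\dots$ such that every $\nu(\cdot\mid A_j)$ is $K$-regular and $\nu(\bigcup_{j>e^{2K}}A_j)\le e^{-K}$.*

We fix one such partition for each $\nu$ and call its parts *cells*.

The lower bound concerns rules that achieve loss $e^{-L}$ with probability $e^{-\kappa}$. These parameters will satisfy the following condition.

(**P**) We have $\kappa\ge1$, and one of the following holds:

- (a) $L=\log d$, $\kappa\le L$ and $\rho=L^{15}$;
- (b) $\rho=e^{2L}$.

In both cases, $\rho^2\le K\le d/\rho$ and $\kappa\le K/\rho$.

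Case (a) is used for the last pass, where the relevant tail probabilities are close to $1/d$. Case (b) is used for earlier passes. There the tails are moderate, but the success probability is exponentially small. For large $L$, condition (**P**) implies
$$\rho\ge L^{15},\qquad d\ge\rho^3,\qquad\kappa+L\le2K/\rho. \tag{6}$$

Let $Y$ be a matrix with rows $y_1,\dots,y_m$, and let $\nu$ have mean $c$ and variance $r$. We call $\theta$ *$\varepsilon$-exceptional* for $(\nu,Y)$ if
$$|(Y\theta)_-|^2\le de^{-L}\quad\text{and}\quad\#\big\{i:\langle y_i,c\rangle\le(1-\varepsilon)\sqrt{2Lr}\big\}\ge\varepsilon m.$$
In words, $\theta$ has small loss although many rows lack the margin predicted in Section 3.

**Lemma 2 (Interference).** *Let $0<\varepsilon\le1/2$. Suppose that (**P**) holds and that $L$ is large enough in terms of $\varepsilon$. Let $\nu$ be $K$-regular with variance $r\ge L^{-4}$. Let $Y$ be an $m\times d$ standard Gaussian matrix with $d/L^3\le m\le d$. Then*
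$$\mathbb P\Big(\|Y\|\le3\sqrt d,\ \ \nu\{\theta\text{ is }\varepsilon\text{-exceptional for }(\nu,Y)\}>e^{-\kappa-L}\Big)\le e^{-Kd/\rho}.$$

When $K=d/\mathrm{polylog}\,d$ and $\rho=\mathrm{polylog}\,d$, the exponent on the right is nearly quadratic in $d$. This permits a union bound over memory states.

## 5 Elimination of a pass and the one-pass bound

Put $\psi(L)=\log L-3\log\log L$. The first proposition removes almost a whole pass.

**Proposition 3 (Pass elimination).** *Suppose that (**P**) holds and that $L$ exceeds a universal constant. Let $m=\lceil d/\log^2L\rceil$, and assume that*
$$m<n\le d,\qquad n\le T\le pn,\qquad pS\le Kd/\rho^2.$$
*If some $(T,S)$-rule has $\mathbb P(\Lambda(\theta)\le e^{-L})\ge e^{-\kappa}$, then some $(T-n+m,\,(2p+1)S)$-rule has $\mathbb P(\Lambda(\theta)\le e^{-\psi(L)})\ge e^{-3K}$.*

The new rule guesses the cell of the old output, which explains its smaller success probability. The second proposition supplies the sharp constant.

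**Proposition 4 (One pass).** *Let $0<\varepsilon\le1/100$. Suppose that (**P**) holds, that $L$ is large enough in terms of $\varepsilon$, and that $S\le Kd/\rho^2$. If a one-pass rule with $S$ bits has $\mathbb P(\Lambda(\theta)\le e^{-L})\ge e^{-\kappa}$, then*
$$n\le(1+11\varepsilon)\frac{d\log L}{2L}.$$

## 6 Learning rules

We describe the rules in exact arithmetic and treat rounding in Appendix E.2. Their weight vectors are normalized only at the end.

The first pass uses $D$ of the coordinates. Given $\varepsilon$ and $\ell$, put $\Gamma=2(1+3\varepsilon)\ell$ and $w_0=0$. With $x_i$ restricted to these coordinates, set
$$w_i=w_{i-1}+\big(\gamma_i-\langle x_i,w_{i-1}\rangle\big)\frac{x_i}{D},\qquad\gamma_i^2=\Gamma e^{-\Gamma i/D}. \tag{7}$$
Each update essentially cancels the interference from earlier patterns. The targets decrease at the rate that keeps the interference from later patterns small.

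**Proposition 5 (First pass).** *Let $0<\varepsilon<1/6$, and let $\ell\le\log d$ be large enough in terms of $\varepsilon$. Suppose that $(1-2\varepsilon)d\le D\le d$ and $n\le(1-6\varepsilon)d\log\ell/(2\ell)$. Then, with probability at least $1-\frac32\ell^{-\varepsilon/2}$,*
$$|(1-Xw_n)_+|^2\le de^{-(1+\varepsilon)\ell}.$$

The later passes are indexed downwards by $k=j,j-1,\dots,2$. Put $h_j=1$ and $h_{k-1}=h_k-1/\ell_k$. Pass $k$ takes $D_k=\lfloor d/\ell_k\rfloor$ coordinates that have not been used before. If $Y$ denotes the corresponding columns of $X$, it sets the weights on these coordinates to
$$v=2Y^\top a/D_k,\qquad a=(h_k-Xw)_+, \tag{8}$$
where $w$ is the weight vector at the start of the pass. This is a Hebbian sum in which each pattern is weighted by its deficit, so one pass suffices to compute it.

**Proposition 6 (Later passes).** *Let $0<\varepsilon\le1$, $j\ge2$ and $n\le2d$, and let $\ell_j$ be large enough in terms of $\varepsilon$. Suppose that $w$ is supported on the first $d'\le(1-2/\ell_j)d$ coordinates and depends only on the first $d'$ columns of $X$. Condition on values of these columns for which*
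$$|(1-Xw)_+|^2\le de^{-(1+\varepsilon)\ell_j}.$$
*Then, with probability $1-O(d^{-1/2})$, the $j-1$ passes (8) produce a vector whose inner product with every pattern is at least $1/2$.*

## 7 The capacity theorem

**Theorem 7 (Capacity with $p$ passes).** *For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that the following statements hold for all $d$ and $p\ge1$ with $\log_pd\ge C_\varepsilon$.*

1. *If $n\ge(1+\varepsilon)n_p(d)$ and $S\le d^2/(\log d)^{50}$, then every $p$-pass rule with $S$ bits stores the patterns with probability less than $1/d$.*
2. *If $n\le(1-\varepsilon)n_p(d)$, then a deterministic $p$-pass rule with $O(d\log d)$ bits stores the patterns with probability at least $1-2(\log_pd)^{-\varepsilon/12}$. It uses $O(nd)$ arithmetic operations per pass.*

The constant $C_\varepsilon$ does not depend on $p$. This allows us to determine the number of passes at linear load.

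**Theorem 8 (Linear load).** *Let $0<\alpha<2$ and $n=\lceil\alpha d\rceil$. There is an integer $C_\alpha$ such that the following statements hold for large $d$.*

1. *Every rule with at most $\log^*d-C_\alpha$ passes and at most $d^2/(\log d)^{50}$ bits stores the patterns with probability less than $1/d$.*
2. *A deterministic rule with $\log^*d+C_\alpha$ passes and $O(d\log d)$ bits stores the patterns with probability $1-o(1)$.*

The memory restriction is optimal up to logarithmic factors. With $O(d^2\log d)$ bits, a one-pass rule can record every entry of $X$ to precision $d^{-2}$. By fact (F4) in Appendix A, it then finds a separator with high probability for every $\alpha<2$.

## 8 Discussion

The capacity is the same, to first order, over almost the whole subquadratic range of memory. Within that range it is determined by the number of passes. The obstruction is the interference of later learning with earlier patterns, and it limits every rule, however complicated its updates are. The iterated logarithms converge very slowly, so the theorems should be read as structural statements and not as numerical predictions for moderate $d$.

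Three questions remain open. First, we have not optimized the exponent $50$, and we do not determine the capacity for memory between $d^2/\mathrm{polylog}\,d$ and $d^2\log d$. Second, Lemma 2 uses Gaussian rows, and patterns with entries $\pm1$ would need a further argument. Third, Proposition 3 uses the same order in every pass, so it does not cover reshuffling between passes.

## References

- A. Alemi, C. Baldassi, N. Brunel and R. Zecchina (2015). A three-threshold learning rule approaches the maximal capacity of recurrent neural networks. *PLoS Comput. Biol.* 11, e1004439.
- A. Beck and M. Teboulle (2009). A fast iterative shrinkage-thresholding algorithm for linear inverse problems. *SIAM J. Imaging Sci.* 2.
- S. Boucheron, G. Lugosi and P. Massart (2013). *Concentration Inequalities.* Oxford University Press.
- T. M. Cover (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* 14.
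- Y. Dagan, G. Kur and O. Shamir (2019). Space lower bounds for linear prediction in the streaming model. *COLT.*
- K. R. Davidson and S. J. Szarek (2001). Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces*, Vol. I.
- R. Eldan (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* 176.
- E. Gardner (1988). The space of interactions in neural network models. *J. Phys. A* 21.
- S. Garg, R. Raz and A. Tal (2019). Time-space lower bounds for two-pass learning. *CCC.*
- M. Göös, T. Pitassi and T. Watson (2017). Query-to-communication lifting for BPP. *FOCS.*
- B. Huang, M. Sellke and N. Sun (2026). Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.
- S. Jo and T. Lee (2026). The exact online threshold for the asymmetric binary perceptron. arXiv:2609.02124.
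- J. H. Kim and J. R. Roche (1998). Covering cubes by random half cubes, with applications to binary neural networks. *J. Comput. System Sci.* 56.
- B. Klartag (2017). Super-Gaussian directions of random vectors. *Geometric Aspects of Functional Analysis*; arXiv:1512.03282.
- X. Lyu, A. Tal, H. Wu and J. Yang (2023). Tight time-space lower bounds for constant-pass learning. *FOCS.*
- R. J. McEliece, E. C. Posner, E. R. Rodemich and S. S. Venkatesh (1987). The capacity of the Hopfield associative memory. *IEEE Trans. Inform. Theory* 33.
- P. B. Miltersen, N. Nisan, S. Safra and A. Wigderson (1998). On data structures and asymmetric communication complexity. *J. Comput. System Sci.* 57.
- OpenAI (2026a). Memory and precision in noiseless Gaussian regression. Preprint, github.com/openai/math.
- OpenAI (2026b). Localization costs and information growth for exact Gaussian observations. Preprint, github.com/openai/math.
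- A. Pensia, D. Gupta, K. A. Verchand, V. Sharan and A. Vedantam (2026). Memory-sample tradeoffs in high-dimensional statistics. arXiv:2612.42591.
- R. Raz (2016). Fast learning requires good memory: a time-space lower bound for parity learning. *FOCS.*
- M. Sağlam and G. Tardos (2013). On the communication complexity of sparse set disjointness and exists-equal problems. *FOCS.*
- F. Schönsberg, Y. Roudi and A. Treves (2021). Efficiency of local learning rules in threshold-linear associative networks. *Phys. Rev. Lett.* 126, 018301.
- V. Sharan, A. Sidford and G. Valiant (2019). Memory-sample tradeoffs for linear regression with small error. *STOC.*
- M. Shcherbina and B. Tirozzi (2003). Rigorous solution of the Gardner problem. *Comm. Math. Phys.* 234.
- M. Stojnic (2013). Another look at the Gardner problem. arXiv:1306.3979.
- M. Talagrand (2011). *Mean Field Models for Spin Glasses*, Vol. II. Springer.
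- B. Widrow and M. E. Hoff (1960). Adaptive switching circuits. *IRE WESCON Convention Record.*

## Appendix A. Standard facts

**(F1)** An $a\times b$ standard Gaussian matrix $G$ satisfies $\mathbb P(\|G\|>\sqrt a+\sqrt b+s)\le e^{-s^2/2}$ for $s>0$ (Davidson and Szarek, 2001, Theorem II.13).

**(F2)** If $f$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^f\le e^{\mathbb Ef+\sigma^2/2}$ and $\mathbb P(f\le\mathbb Ef-s)\le e^{-s^2/(2\sigma^2)}$ for $s>0$ (Boucheron et al., 2013, Theorems 5.5 and 5.6).

**(F3)** A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff's inequality).

**(F4)** Let $\gamma>0$ and $n/D\to\alpha$, where $\alpha\,\mathbb E(\zeta+\gamma)_+^2<1$. For $n$ independent $N(0,I_D)$ patterns, with probability tending to one, some unit vector has inner product at least $\gamma$ with every pattern (Talagrand, 2011, Chapter 8; Stojnic, 2013). Such a $\gamma$ exists whenever $\alpha<2$.

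**(F5)** Let $f$ be convex with $\beta$-Lipschitz gradient and minimizer $w^*$. After $t$ gradient steps of size $1/\beta$ from $0$, the excess value is at most $\beta|w^*|^2/(2t)$ (Beck and Teboulle, 2009, Theorem 3.1).

In Appendices B and C, inequalities between the parameters are asserted for $L$ large enough in terms of $\varepsilon$, and (6) is used freely.

## Appendix B. Proofs for Section 4

### B.1 Proof of Lemma 1

For a nonempty subset $A$ of the support, let $c(A)$ and $r(A)\in[0,1]$ be the mean and variance of $\nu(\cdot\mid A)$. Let $R$ be the part of the support that has not yet been assigned. As the next cell, choose a nonempty $A\subseteq R$ that maximizes
$$\log\nu(A)-Kr(A).$$
Comparison with $R$ shows that $\nu(A)\ge e^{-K}\nu(R)$. After $\lfloor e^{2K}\rfloor$ steps, the unassigned mass is therefore at most $\exp(-\lfloor e^{2K}\rfloor e^{-K})\le e^{-K}$.

To prove regularity, split $A$ into $A'$ and $A''$, with relative masses $q\in(0,1)$ and $1-q$. By maximality,
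$$r(A')\ge r(A)+K^{-1}\log q,\qquad r(A'')\ge r(A)+K^{-1}\log(1-q).$$
The decomposition of variance gives
$$r(A)\ge q\,r(A')+(1-q)\,r(A'')+q\,|c(A')-c(A)|^2.$$
Hence
$$Kq\,|c(A')-c(A)|^2\le-q\log q-(1-q)\log(1-q)\le q\log(e/q).$$
This is (3) for indicator functions, the case $q=1$ being trivial. For general $w$, write $w=\int_0^1\mathbf 1\{w>s\}\,ds$ and apply Jensen's inequality to the concave function $q\sqrt{\log(e/q)}$. $\square$

### B.2 Proof of Lemma 2

**Step 1: Reduction to a fixed set of rows.** Put $u=(1-\varepsilon)\sqrt{2L}+1$. For $I\subseteq\{1,\dots,m\}$, define
$$N_I(\theta)=\#\{i\in I:\langle y_i,\theta-c\rangle\le-u\sqrt r\}.$$
Take $I$ to be the set of rows with $\langle y_i,c\rangle\le(1-\varepsilon)\sqrt{2Lr}$. This set does not depend on $\theta$, and each row counted by $N_I(\theta)$ has $\langle y_i,\theta\rangle\le-\sqrt r$. If $\theta$ is exceptional, then $|I|\ge\varepsilon m$ and $N_I(\theta)\le de^{-L}/r\le L^4de^{-L}$.

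There are $2^m\le e^{Kd/\rho}$ possible sets. It therefore suffices to fix $I$ with $|I|\ge\varepsilon m$ and prove that $\mathbb P(E)\le e^{-2Kd/\rho}$, where
$$E=\Big\{\|Y\|\le3\sqrt d,\ \ \nu\{N_I\le L^4de^{-L}\}>e^{-\kappa-L}\Big\}.$$

We will use the following bound. For every vector $g$ with $|g|^2\ge(1-1/L)r$ and $y\sim N(0,I_d)$,
$$\mathbb P\big(\langle y,g\rangle\le-(u+1)\sqrt r\big)\ge e^{-(1-\varepsilon)L}. \tag{9}$$
Indeed, the probability is at least $\exp(-(1-\varepsilon)^2L-O(\sqrt L))$, and $(1-\varepsilon)^2\le1-\varepsilon-\varepsilon/2$.

**Step 2: Case (b).** Let $k=\lceil4Ke^{-L}\rceil$ and $\eta=L^{-6}$. For a sequence of unit vectors $\theta_1,\dots,\theta_k$, define
$$V_j=\operatorname{span}(c,\theta_1,\dots,\theta_j),\qquad a_j=P_{V_{j-1}}(\theta_j-c),\qquad g_j=\theta_j-c-a_j.$$
Call the sequence *spread* if $|a_j|\le\eta$ for all $j$.

Fix a spread sequence. Since $c\in V_{j-1}$, identity (5) gives
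$$|g_j|^2=r-2\langle a_j,c\rangle-|a_j|^2\ge r-3\eta\ge(1-1/L)r.$$
Given $YP_{V_{j-1}}$, the vector $Ya_j$ is known and $Yg_j\sim N(0,|g_j|^2I_m)$. If $|Ya_j|\le3\sqrt d\,\eta$, then at most $9d\eta^2/r\le\varepsilon m/2$ rows have $\langle y_i,a_j\rangle>\sqrt r$. By (9), the other rows of $I$ are counted by $N_I(\theta_j)$ independently, each with probability at least $e^{-(1-\varepsilon)L}$. Thus $N_I(\theta_j)$ dominates a binomial variable with mean at least
$$(\varepsilon m/2)e^{-(1-\varepsilon)L}\ge8L^4de^{-L}.$$
By (F3), the event $\{|Ya_j|\le3\sqrt d\,\eta,\ N_I(\theta_j)\le L^4de^{-L}\}$ has conditional probability at most $\exp(-de^{-L})$. This event is determined by $YP_{V_j}$. Multiplying over $j$ gives
$$\mathbb P\big(\|Y\|\le3\sqrt d,\ N_I(\theta_j)\le L^4de^{-L}\text{ for all }j\big)\le\exp(-kde^{-L}). \tag{10}$$

Now fix $Y\in E$ and draw $\theta_1,\dots,\theta_k$ independently from $\nu$. The unit sphere of $V_{j-1}$ has a $1/2$-net with at most $5^k$ points. By (4), the conditional probability that $|a_j|>\eta$ is at most
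$$5^ke^{1-K\eta^2/4}\le e^{-\kappa-L}/2.$$
Here we used $k\log5+\kappa+L+2\le13Ke^{-L}\le K\eta^2/4$. Hence, with probability at least $(e^{-\kappa-L}/2)^k$, the sequence is spread and $N_I(\theta_j)\le L^4de^{-L}$ for all $j$.

Fubini's theorem and (10) now give
$$\mathbb P(E)\le\big(2e^{\kappa+L}\exp(-de^{-L})\big)^k\le\exp(-kde^{-L}/2)\le e^{-2Kd/\rho}.$$
The second inequality holds because $\kappa+L+1\le3K/\rho\le3de^{-4L}$.

**Step 3: Case (a), the exposure process.** Now $de^{-L}=1$ and $K\ge L^{30}$. Relabel the rows so that $I=\{1,\dots,m'\}$. Put
$$\varphi(z)=\exp\big(-2L(z+u+1)_+\big),\qquad z(y,\theta)=\langle y,\theta-c\rangle/\sqrt r.$$
For $0\le j\le m'$, define
$$W_j(\theta)=\exp\Big(-\sum_{i\le j}\varphi(z(y_i,\theta))\Big),\qquad Z_j=\int W_j\,d\nu,$$
$$F_j(y)=Z_j^{-1}\int\varphi(z(y,\theta))\,W_j(\theta)\,d\nu(\theta).$$
We have $\varphi\le1$ everywhere and $\varphi\le d^{-2}$ on $[-u,\infty)$. On $E$, it follows that
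$$Z_0\ge Z_1\ge\dots\ge Z_{m'}\ge e^{-\kappa-L-L^4-1}\ge e^{-2L^4}.$$
Since $e^{-t}\le1-t/2$ on $[0,1]$, we also have $Z_{j+1}\le Z_j\exp(-F_j(y_{j+1})/2)$. Hence $\sum_{j<m'}F_j(y_{j+1})\le4L^4$ on $E$.

Call step $j$ *weak* if $Z_j\ge e^{-2L^4}$ and $F_j(y_{j+1})<e^{-3}d^{\varepsilon-1}$. On $E$, at most $4e^3L^4d^{1-\varepsilon}\le m'/2$ steps are not weak. In Step 4 we show that
$$\mathbb P(\text{step }j\text{ is weak}\mid y_1,\dots,y_j)\le\exp\big(-K/(24L^{10})\big). \tag{11}$$
Given (11), a union bound over the set of weak steps yields
$$\mathbb P(E)\le2^{m'}\exp\big(-m'K/(48L^{10})\big)\le\exp(-2Kd/L^{15}),$$
where we used $m'\ge\varepsilon d/L^3$.

**Step 4: Proof of (11).** Fix $y_1,\dots,y_j$ with $Z_j\ge e^{-2L^4}$, and let $y\sim N(0,I_d)$. By (4) and (5), the probability measure $Z_j^{-1}W_j\,d\nu$ gives the set $\{|\theta-c|^2<(1-1/L)r\}$ mass at most
$$e^{2L^4}e^{1-KL^{-10}/4}\le1/2.$$
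Since $\varphi=1$ on $(-\infty,-u-1]$, inequality (9) gives $\mathbb EF_j(y)\ge\frac12e^{-(1-\varepsilon)L}$.

Next, $-2L\varphi\le\varphi'\le0$ almost everywhere. The weight $w=W_j|\varphi'(z(y,\cdot))|/(2L)$ takes values in $[0,1]$, and its integral is at most $Z_jF_j(y)\le1$. Thus (3) gives, for almost every $y$,
$$|\nabla F_j(y)|=\frac{2L}{Z_j\sqrt r}\Big|\int w(\theta)(\theta-c)\,d\nu\Big|\le2L\,F_j(y)\sqrt{\frac{\log\big(e/(Z_jF_j(y))\big)}{Kr}}.$$
It follows that $f=\log\max(F_j,1/d)$ is $\sigma$-Lipschitz, with
$$\sigma^2=4L^2(1+2L^4+L)/(Kr)\le12L^{10}/K\le1.$$
The first part of (F2) gives $\mathbb Ef\ge\log\mathbb EF_j-1/2\ge-(1-\varepsilon)L-2$. By the second part, $f>-(1-\varepsilon)L-3$ except with probability $\exp(-K/(24L^{10}))$. This lower bound exceeds $-L$, so it implies $F_j(y)>e^{-3}d^{\varepsilon-1}$. This proves (11). $\square$

## Appendix C. Proofs for Section 5

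### C.1 Proof of Proposition 3

**Step 1: The transcript.** The last $n$ steps read each pattern once. Let $I$ index the patterns read in the first $m$ of these steps, and put $T'=T-n+m$. The patterns in $I$ are not read after time $T'$.

The set $I$ is a cyclic interval. Hence there are at most $2p$ times $s\le T'$ after which the stream moves between $I$ and its complement, and $T'$ is one of them. Let $\Pi$ be the list of states at these times.

An event $\{\Pi=\pi\}$ says that each intervening segment leads from one prescribed state to the next. It is therefore the intersection of an event depending on $X_I$ and an event depending on $X_{I^c}$. So $X_I$ and $X_{I^c}$ are independent given $\Pi$. The output is a function of $(\Pi,X_{I^c})$, and is thus independent of $X_I$ given $\Pi$.

Apply Lemma 1 to the law of $\theta$ given $\Pi$, and let $J$ be the index of the cell containing $\theta$. Let $\nu$ be the law of $\theta$ given $(\Pi,J)$, with mean $c$ and variance $r$. This law is $K$-regular. Since $J$ is a function of $(\Pi,\theta)$, the output is still independent of $X_I$ given $(\Pi,J)$.

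**Step 2: A good event.** Put $\eta=L^{-3}$, and consider the following properties.

1. $\|X\|\le3\sqrt d$.
2. $J\le e^{2K}$.
3. $\langle\theta-c,c\rangle\ge-\eta$.
4. If $r\ge L^{-4}$, then $\theta$ is not $\frac12$-exceptional for $(\nu,X_I)$.

By (F1), Lemma 1 and (4), each of the first three fails with probability at most $e^{-\kappa-L}$.

Under property 2, the measure $\nu$ belongs to a deterministic family of size at most $2^{2pS}e^{2K}\le e^{Kd/(2\rho)}$. Apply Lemma 2 to each member with variance at least $L^{-4}$, and use the conditional independence from Step 1. The probability that properties 1 and 2 hold and property 4 fails is then at most
$$e^{-\kappa-L}+e^{-Kd/(2\rho)}\le2e^{-\kappa-L}.$$
Let $G$ be the event that all four properties hold and $\Lambda(\theta)\le e^{-L}$. We have $\mathbb P(G)\ge e^{-\kappa}-5e^{-\kappa-L}\ge e^{-\kappa}/2$.

**Step 3: The variance is small.** We work on $G$. If $r\ge L^{-4}$, then more than $m/2$ rows of $X_I$ have $\langle x_i,c\rangle>\sqrt{Lr/2}$, by property 4. Hence $mLr/4\le|X_Ic|^2\le9d$. So, whether or not $r\ge L^{-4}$,
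$$r\le36\log^2L/L.$$
Put $\theta'=c/|c|$. By (5) and property 3,
$$|\theta-\theta'|\le\sqrt{r+2\eta}+r\le7\log L/\sqrt L.$$
The function $\sqrt\Lambda$ is $3$-Lipschitz by property 1. Therefore
$$\Lambda(\theta')\le\big(e^{-L/2}+21\log L/\sqrt L\big)^2\le\log^3L/L=e^{-\psi(L)}.$$

**Step 4: The new rule.** Some $j\le e^{2K}$ satisfies $\mathbb P(G,J=j)\ge e^{-\kappa-2K}/2\ge e^{-3K}$. The new rule simulates the old one until time $T'$ and records $\Pi$, using at most $(2p+1)S$ bits. It outputs the normalized mean of the $j$-th cell associated with $\Pi$, or a fixed unit vector if that is undefined. On $G\cap\{J=j\}$ its output is $\theta'$. $\square$

### C.2 Proof of Proposition 4

Put
$$m=\lfloor d/L^2\rfloor,\qquad B=\lceil(1+10\varepsilon)L\log L/2\rceil,\qquad\eta=L^{-3}.$$
If the conclusion fails, then $n\ge Bm$. Fix all but $Bm$ of the patterns, and divide those that remain into consecutive blocks $X_1,\dots,X_B$ of $m$ rows.

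**Step 1: Nested cells.** Let $\Pi_t$ list the states after the first $t$ blocks. For $t=0,\dots,B$ in turn, apply Lemma 1 to the law of $\theta$ given $(\Pi_t,J_0,\dots,J_{t-1})$. Let $J_t$ be the index of the cell containing $\theta$. Put $H_t=(\Pi_t,J_0,\dots,J_t)$, and let $\nu_t$ be the law of $\theta$ given $H_t$. This law is $K$-regular; denote its mean and variance by $c_t$ and $r_t$. Both $c_t$ and $c_{t-1}$ are functions of $H_t$.

Given $\Pi_t$, the output depends only on later blocks, so it is independent of $X_t$. Since $H_t$ is a function of $(\Pi_t,\theta)$, the output is also independent of $X_t$ given $H_t$.

**Step 2: A good outcome.** Consider the following properties, for all $t$ for which they are defined.

1. $J_t\le e^{2K}$.
2. $\|X_t\|^2\le(1+\varepsilon)d$.
3. $|\langle\theta-c_t,c_t\rangle|\le\eta$ and $|\langle\theta-c_t,c_{t-1}\rangle|\le\eta$.
4. If $r_t\ge L^{-4}$, then $\theta$ is not $\varepsilon$-exceptional for $(\nu_t,X_t)$.
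5. $|X_tc_{t-1}|^2\le2m$, and at least $m/4$ rows of $X_t$ have $\langle x_i,c_{t-1}\rangle\le-|c_{t-1}|/2$.

For each $t$, each of the first three fails with probability at most $e^{-\kappa-L}$, by Lemma 1, (F1) and (4).

Under property 1, there are at most $2^{BS}e^{2K(B+1)}\le e^{Kd/(2\rho)}$ possible measures $\nu_t$. As in Appendix C.1, property 4 adds at most $2e^{-\kappa-L}$ to the failure probability for each $t$.

For property 5, condition on $\Pi_{t-1}$, which is independent of $X_t$. Under property 1, the vector $c_{t-1}$ then belongs to a fixed list of at most $e^{2KB}$ vectors of norm at most one. Since $\mathbb P(\zeta\le-1/2)>0.3$, standard chi-square and binomial bounds show that each listed vector fails with probability at most $2e^{-bm}$, for a universal $b>0$. We have $2KB\le2dL^2/\rho\le bm/2$. Thus property 5 adds at most $e^{-\kappa-L}$ for each $t$.

The total failure probability is at most $6(B+1)e^{-\kappa-L}<e^{-\kappa}$. Hence there is an outcome with $\Lambda(\theta)\le e^{-L}$ for which all five properties hold. We fix this outcome.

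Put $\Delta_t=c_t-c_{t-1}$. By property 3 at times $t-1$ and $t$, we have $|\langle\Delta_t,c_{t-1}\rangle|\le2\eta$. Expanding $|c_t|^2$ and using property 2 gives
$$r_{t-1}-r_t\ge|\Delta_t|^2-4\eta\ge\frac{|X_t\Delta_t|^2}{(1+\varepsilon)d}-4\eta. \tag{12}$$

**Step 3: Geometric decrease.** Let $r_*=1/(\varepsilon^2L)$, and suppose that $t\ge1$ and $r_t\ge r_*$. By property 4, more than $(1-\varepsilon)m$ rows have $\langle x_i,c_t\rangle>(1-\varepsilon)\sqrt{2Lr_t}$. By property 5, $|X_tc_{t-1}|\le\sqrt{2m}\le\varepsilon\sqrt{2Lr_tm}$. Therefore
$$|X_t\Delta_t|^2\ge\big((1-\varepsilon)^{3/2}-\varepsilon\big)^2\,2Lr_tm\ge(1-5\varepsilon)\,2Lr_tm.$$
Since $4\eta\le\varepsilon r_t/L$, inequality (12) yields
$$r_{t-1}\ge r_t\big(1+2(1-7\varepsilon)/L\big). \tag{13}$$

**Step 4: Linear decrease.** Suppose that $r_{t-1}\le1/2$. By property 5, at least $m/4$ rows have $\langle x_i,c_{t-1}\rangle\le-1/\sqrt8$. We claim that $|X_t\Delta_t|^2\ge m/64$.

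If $r_t\ge L^{-4}$, then fewer than $\varepsilon m$ rows have $\langle x_i,c_t\rangle\le0$, by property 4. So at least $m/8$ rows have $\langle x_i,\Delta_t\rangle\ge1/\sqrt8$, and the claim follows.

If $r_t<L^{-4}$, then $|\theta-c_t|^2\le3L^{-3}$ by (5). Hence
$$|(X_tc_t)_-|\le\sqrt{de^{-L}}+\sqrt{6dL^{-3}}\le4\sqrt{m/L}.$$
On the other hand, $|(X_tc_{t-1})_-|\ge\sqrt{m/32}$. The claim follows because $z\mapsto z_-$ is $1$-Lipschitz.

In both cases, (12) gives
$$r_{t-1}-r_t\ge\frac1{200L^2}. \tag{14}$$

**Step 5: Counting the blocks.** Let $\tau$ be the first $t\ge0$ with $r_t<r_*$, and put $\tau=B+1$ if there is none. Since $r_0\le1$ and $r_*\ge1/L$, inequality (13) gives
$$\tau-1\le\frac{\log L}{\log(1+2(1-7\varepsilon)/L)}\le(1+9\varepsilon)\frac{L\log L}2.$$
By induction, (14) applies for every $t>\tau$. Variances are nonnegative, so $B-\tau\le200L^2r_*=200L/\varepsilon^2$. Together these give $B<(1+10\varepsilon)L\log L/2$, a contradiction. $\square$

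## Appendix D. Proofs for Section 6

### D.1 Proof of Proposition 5

Here $o(1)$ refers to $\ell\to\infty$ with $\varepsilon$ fixed, uniformly in the other parameters. All patterns are restricted to $D$ coordinates. Let $\mathcal F_k$ be generated by $x_1,\dots,x_k$. Put $a_k=\gamma_k-\langle x_k,w_{k-1}\rangle$ and $A=\ell^{\varepsilon/2}$.

The assumption on $n$ gives $\Gamma n/D\le(1-\varepsilon)\log\ell$. Thus $n/D\le\log\ell/\ell$ and, for $0\le i\le n$,
$$\gamma_i^2/\Gamma\ge\ell^{\varepsilon-1},\qquad D^{-1}\sum_{k>i}\gamma_k^2\le\gamma_i^2/\Gamma\le1. \tag{15}$$

**Step 1: The norm.** A Gaussian moment calculation gives
$$\mathbb E\big[|w_k|^2\mid\mathcal F_{k-1}\big]=\Big(1-\frac2D+\frac{D+2}{D^2}\Big)|w_{k-1}|^2+\frac{\gamma_k^2}D\le|w_{k-1}|^2+\frac{\gamma_k^2}D.$$
So $|w_k|^2+D^{-1}\sum_{j>k}\gamma_j^2$ is a nonnegative supermartingale that starts at a value of at most one. By the maximal inequality, $\mathbb P(\max_k|w_k|^2>A)\le1/A$.

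Define
$$G_i=\big\{\big||x_i|^2/D-1\big|\le d^{-1/3},\ |a_i|\le d^{1/4}\big\}\in\mathcal F_i,\qquad G=\{\max_k|w_k|^2\le A\}\cap\bigcap_iG_i.$$
Given $\mathcal F_{i-1}$, we have $a_i\sim N(\gamma_i,|w_{i-1}|^2)$. Chi-square and Gaussian tail bounds therefore give $\mathbb P(G^c)\le1/A+O(1/d)$.

**Step 2: One margin.** Fix $i$, and put $u_k=\langle x_i,w_k\rangle$. On $G_i$,
$$u_i=\gamma_i+a_i(|x_i|^2/D-1)=\gamma_i+o(1).$$
For $k>i$, the variables $a_k$ and $\langle x_i,x_k\rangle$ are jointly Gaussian given $\mathcal F_{k-1}$. Their product has mean $-u_{k-1}$ and second moment at most $(\gamma_k^2+3|w_{k-1}|^2)|x_i|^2$. Define
$$\xi_k=\mathbf 1_{G_i}\mathbf 1\{|w_{k-1}|^2\le A\}\,\frac{a_k\langle x_i,x_k\rangle+u_{k-1}}D,\qquad v_k=(1+d^{-1/3})\frac{\gamma_k^2+3A}D.$$
The $\xi_k$ are martingale differences with conditional variances at most $v_k$. On $G$ we have $u_k=(1-1/D)u_{k-1}+\xi_k$. Hence, on $G$,
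$$u_n=(1-1/D)^{n-i}u_i+M,\qquad M=\sum_{k=i+1}^n(1-1/D)^{n-k}\xi_k.$$

Gaussian moment bounds and the Cauchy–Schwarz inequality give $\mathbb E[|\xi_k|^q\mid\mathcal F_{k-1}]\le q!\,(C\sqrt{v_k})^q$ for integers $q\ge3$, with a universal $C$. Also $\Gamma\sqrt{v_k}=o(1)$, because $\Gamma\le3\log d$. Expanding the exponential gives, for $|\lambda|\le\Gamma$,
$$\mathbb E[e^{\lambda\xi_k}\mid\mathcal F_{k-1}]\le\exp\big((1+o(1))\lambda^2v_k/2\big).$$
By (15) and $An/D\le\ell^{\varepsilon/2-1}\log\ell$, we have $\sum_{k=i+1}^nv_k\le(1+o(1))\gamma_i^2/\Gamma$.

Take $\lambda=\Gamma/\gamma_i\in[1,\Gamma]$. Since $\gamma_i\ge\ell^{\varepsilon/2}$ and $n/D=o(1)$, we have $u_n-1\ge(1-o(1))\gamma_i+M$ on $G$. Using $z_+^2\le e^{\lambda z}$, we obtain
$$\mathbb E\big[(1-u_n)_+^2;G\big]\le e^{-(1-o(1))\lambda\gamma_i}\,\mathbb Ee^{-\lambda M}\le e^{-(1-o(1))\Gamma/2}\le e^{-(1+2\varepsilon)\ell}.$$

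**Step 3: Conclusion.** Sum over $i\le n\le d$ and apply Markov's inequality. The asserted bound fails with probability at most
$$\ell^{-\varepsilon/2}+O(1/d)+e^{-\varepsilon\ell}\le\tfrac32\ell^{-\varepsilon/2}.\qquad\square$$

### D.2 Proof of Proposition 6

We have $\sum_{k=2}^j1/\ell_k\le2/\ell_j$. So there are enough unused coordinates, and $h_1\ge1/2$. We show by downward induction that, at the start of pass $k$,
$$|a|^2\le de^{-(1+\varepsilon)\ell_k},\qquad a=(h_k-Xw)_+. \tag{16}$$
For $k=j$ this is the hypothesis. If $a=0$, the weights never change again and all margins are at least $1/2$. We may therefore assume that $a\ne0$.

Condition on the columns already used. Write $D=D_k$ and $\hat a=a/|a|$. The vector $g=Y^\top\hat a$ is $N(0,I_D)$ and is independent of $(I-\hat a\hat a^\top)Y$. Consequently, $Yv$ has the same law as $\beta a+\sigma\xi$, where $\xi\sim N(0,I_n)$ is independent of $g$ and
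$$\beta=\frac{2(|g|^2-|g|\langle\hat a,\xi\rangle)}D,\qquad\sigma=\frac{2|a||g|}D.$$
Except with probability $O(1/D)$, we have $3D/4\le|g|^2\le2D$ and $|\langle\hat a,\xi\rangle|\le\sqrt D/8$. In that case $\beta\ge1$ and
$$\sigma^2\le9\ell_ke^{-(1+\varepsilon)\ell_k}\le1.$$
The new margin of pattern $i$ is then at least $h_k+\sigma\xi_i$.

Put $s=4\sqrt{\ell_{k-1}}=4e^{\ell_k/2}$. Then $\sigma^2s^2\le144\ell_ke^{-\varepsilon\ell_k}\le\ell_k^{-2}$. The new deficit of pattern $i$, measured from $h_{k-1}=h_k-1/\ell_k$, is therefore at most $(s+\xi_i)_-$.

Suppose that $k\ge3$. Since $\mathbb E(s+\zeta)_-^2\le\frac12e^{-s^2/2}$, the sum $\sum_i(s+\xi_i)_-^2$ has mean at most $de^{-8\ell_{k-1}}$. Its variance is at most $6d$. Also $de^{-2\ell_{k-1}}\ge d/\log^2d$. By Chebyshev's inequality, the sum is at most $de^{-2\ell_{k-1}}$ except with probability $O(\log^4d/d)$. This proves (16) for $k-1$.

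If $k=2$, then $s^2=16\log d$. All new deficits vanish except with probability $2d^{-7}$, and then all margins are at least $h_1\ge1/2$.

There are at most $\log^*d$ passes, so the total failure probability is $O(d^{-1/2})$. $\square$

## Appendix E. Proofs for Section 7

### E.1 Proof of Theorem 7, part 1

Here $o(1)$ refers to $\ell_p\to\infty$, uniformly in $p$. Note that $p\le\log^*d$. Suppose that a rule succeeds with probability at least $1/d$. By fixing patterns, we may assume that $n=\lceil(1+\varepsilon)n_p(d)\rceil\le d$.

**Step 1: Parameters.** Define
$$L_1=\kappa_1=\ell_1,\qquad\rho_1=\ell_1^{15},\qquad K_1=d/\rho_1,\qquad S_1=S.$$
For $1\le j<p$, define
$$L_{j+1}=\psi(L_j),\qquad\rho_{j+1}=e^{2L_{j+1}},\qquad\kappa_{j+1}=3K_j,$$
$$K_{j+1}=\rho_{j+1}\kappa_{j+1},\qquad S_{j+1}=(2p+1)S_j.$$
If $\ell_j/2\le L_j\le\ell_j$, then $\ell_{j+1}-\log2-3\ell_{j+2}\le L_{j+1}\le\ell_{j+1}$. By induction,
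$$\ell_j/2\le\ell_j-4\ell_{j+1}\le L_j\le\ell_j\qquad(1\le j\le p). \tag{17}$$

It follows that $\sum_{j=2}^pL_j\le2\ell_2$. Hence $\prod_{j=2}^p\rho_j\le\ell_1^4$, and $\rho_j\le\ell_1^2$ for $j\ge2$. Moreover, $p(2p+1)^p\le\ell_1$ for large $d$. Therefore
$$\rho_j^2\le K_1\le K_j\le d\,\ell_1^{-10}\le d/\rho_j\qquad(2\le j\le p),$$
$$pS_j\le d^2\ell_1^{-49}\le K_1d/\rho_1^2\le K_jd/\rho_j^2\qquad(1\le j\le p).$$
Thus $(L_j,\kappa_j,K_j,\rho_j)$ satisfies (**P**), in case (a) for $j=1$ and in case (b) for $j\ge2$. The memory conditions of Propositions 3 and 4 also hold.

**Step 2: Elimination.** Put $m_j=\lceil d/\log^2L_j\rceil$ and $m_*=\sum_{j<p}m_j$. Since $\log L_j\ge L_{j+1}$, inequality (17) gives
$$m_*\le p+8d/\ell_p^2=o(n).$$
The original rule has $\Lambda(\theta)=0\le e^{-L_1}$ with probability at least $e^{-\kappa_1}$. Apply Proposition 3 for $j=1,\dots,p-1$. We obtain an $(n+m_*,S_p)$-rule with
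$$\mathbb P(\Lambda(\theta)\le e^{-L_p})\ge e^{-\kappa_p}.$$

**Step 3: The remaining pass.** Only the first $m_*$ patterns are read twice. Fixing them gives a one-pass rule for the other $n-m_*$ patterns. Proposition 4, applied with $\varepsilon/100$, and (17) now give
$$(1-o(1))\,n\le\Big(1+\frac{11\varepsilon}{100}\Big)\frac{d\log L_p}{2L_p}=\Big(1+\frac{11\varepsilon}{100}+o(1)\Big)n_p(d).$$
This contradicts the choice of $n$ once $\ell_p$ is large. $\square$

### E.2 Proof of Theorem 7, part 2

**Step 1: Exact arithmetic.** Put $\varepsilon'=\varepsilon/6$. Apply Proposition 5 with $\varepsilon'$, $\ell=\ell_p$ and $D=\lfloor(1-\varepsilon')d\rfloor$. If $p=1$, its conclusion reads $|(1-Xw_n)_+|^2\le d^{-\varepsilon'}$, so all margins are at least $1/2$. If $p\ge2$, continue with Proposition 6, with $\varepsilon'$ and $j=p$.

We also require $\|X\|\le3\sqrt d$, and the event $G$ from Appendix D.1, whose failure was already counted. The total failure probability is at most
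$$\tfrac32\ell_p^{-\varepsilon/12}+O(d^{-1/2})\le2\ell_p^{-\varepsilon/12}.$$

**Step 2: Rounding.** The rule stores the current weights and one accumulator. After each update, clip each stored coordinate to $[-d,d]$ and round it to a multiple of $d^{-10}$. The state then has $O(d\log d)$ bits.

On the event from Step 1, the exact weights in (7) have norm at most $\sqrt A$. The partial sums in (8) have norm at most $2\|X\||a|/D_k=O(\ell_k)$. So clipping does not increase the distance from the exact computation, and rounding contributes an error of at most $d^{-8}$ in each pass.

An update (7) is $1$-Lipschitz in $w_{i-1}$, because $|x_i|^2\le2D$. A pass (8) is Lipschitz in $w$ with constant at most $1+2\|X\|^2/D_k\le25\ell_k$. The product of these constants is at most $d^{1/2}$ for large $d$. Hence the final vector differs from the exact one by at most $d^{-7}$, and all margins remain positive. Each update takes $O(d)$ arithmetic operations. $\square$

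### E.3 Proof of Theorem 8

If $p\le\log^*d-C_\alpha$ and $C_\alpha$ is large, then $\ell_p$ exceeds any prescribed constant. In particular, we can ensure that $\ell_p\ge C_{1/2}$ and $\frac32n_p(d)\le\alpha d$. Part 1 now follows from Theorem 7.

For part 2, choose $b\in(\alpha/2,1)$ and put $D=\lfloor bd\rfloor$. By (F1) and (F4), there is $\gamma>0$ such that both of the following hold with probability $1-o(1)$:

- $\|X\|\le3\sqrt d$;
- some $w^*$ supported on the first $D$ coordinates has $|w^*|\le1/\gamma$ and $Xw^*\ge1$.

On these coordinates, the function $f(w)=|(1-Xw)_+|^2/(2d)$ is then convex, has a $9$-Lipschitz gradient, and vanishes at $w^*$. Each gradient can be computed in one pass. By (F5), after $t$ gradient steps of size $1/9$ from $0$,
$$|(1-Xw)_+|^2\le9d/(\gamma^2t).$$

Choose a constant $\ell_\circ\ge2/(1-b)$ that is large enough for Proposition 6 with $\varepsilon=1$. Let $j$ be the largest index with $\ell_j\ge\ell_\circ$. For large $d$, we have $2\le j\le\log^*d$ and $\ell_j<e^{\ell_\circ}$. Take
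$$t=\lceil9\gamma^{-2}\exp(2e^{\ell_\circ})\rceil,$$
which depends only on $\alpha$. Then $|(1-Xw)_+|^2\le de^{-2\ell_j}$. By Proposition 6, after $j-1$ further passes all margins are at least $1/2$ with probability $1-o(1)$. The total number of passes is at most $\log^*d+t$.

Finally, a gradient step is $1$-Lipschitz in $w$. The iterates and the partial sums of the gradients have norms bounded in terms of $\alpha$. Hence the rounding argument of Appendix E.2 applies unchanged. $\square$
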